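\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Terao's conjecture in arbitrary rank]{Terao's freeness conjecture for small arrangements of arbitrary rank}
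\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Terao's freeness conjecture in every characteristic for arrangements of arbitrary rank $\ell$ with at most $\ell+11$ hyperplanes, and in characteristic $0$ for arrangements of rank $4$ with at most $20$ hyperplanes.
Both bounds can be increased by the difference of the two largest exponents.
The main step is a computer-free reduction to rank $3$, where we build on the theorems of Barakat--K\"uhne and Anghel--Stan.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional vector space over a field and let $S$ be its coordinate ring.
An arrangement $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$.
Its rank is the codimension of their intersection.
The arrangement is \textbf{free} if
\[
 D(\A)\coloneqq\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A\}
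\]
is a free $S$-module.
If $\A$ is free of rank $\ell=r+1$, we write the nonzero degrees of a homogeneous basis as $(1,d_1,\dots,d_r)$ with $1\le d_1\le\dots\le d_r$.
These are the \textbf{exponents} of $\A$, and their sum is $|\A|$.

\begin{conj}[Terao's freeness conjecture]
If $\A$ is free, then so is every arrangement with an isomorphic intersection lattice over a field of the same characteristic.
\end{conj}

Barakat and K\"uhne proved the conjecture in rank $3$ for at most $14$ hyperplanes in every characteristic \cite[Theorem~1.2]{BK23}.
More is known in rank $3$ over $\CC$.
There the case $d_1\le5$ is due to Abe \cite{Abe14}.
A recent computer-assisted preprint of Anghel and Stan treats $d_1\le9$, and hence up to $20$ hyperplanes \cite[Corollary~1.3(b)]{AS26}.
In rank $4$ over $\CC$, Jaros{\l}awski proved the conjecture for at most $9$ hyperplanes \cite{Jar26}.
Some restriction is necessary, as Tsujie found a counterexample of rank $3$ with $27$ hyperplanes in characteristic $11$ \cite{Tsu26}.

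We remove the hypothesis on the rank from the theorem of Barakat and K\"uhne, and we allow the largest exponent to be arbitrary.
For a free arrangement of rank $\ell\ge3$ put
\[
 w(\A)\coloneqq|\A|-\ell-(d_r-d_{r-1})=\sum_{i=1}^{r-2}(d_i-1)+2(d_{r-1}-1).
\]

\begin{theorem}\label{thm:terao}
Terao's freeness conjecture holds for a free arrangement $\A$ of rank $\ell\ge3$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item The rank and the characteristic are arbitrary and $w(\A)\le11$. This includes all arrangements with at most $\ell+11$ hyperplanes.
\item The characteristic is $0$, $\ell=4$, and $w(\A)\le16$. This includes all arrangements of rank $4$ with at most $20$ hyperplanes.
\end{enumerate}
\end{theorem}

Part (a) extends \cite{BK23} also in rank $3$, where it covers $d_1\le6$ with any number of hyperplanes.
The proof uses \cite{BK23} for (a) and \cite{AS26} for (b), and no further machine computation.

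The main tool is a reduction to rank $3$.
For flats $X\subseteq Y$ let $\A_X$ be the set of hyperplanes containing $X$, and let $(\A_X)^Y$ be its restriction to $Y$.
We call $(\A_X)^Y$ a \textbf{minor} of $\A$.
Minors correspond to intervals of the intersection lattice.

\begin{theorem}\label{thm:reduction}
Let $\A$ and $\A'$ be arrangements of rank $\ell$ with isomorphic intersection lattices, over any two fields.
Suppose that $\A$ is free and $\A'$ is not.
If $w(\A)\le11$, or if $\ell=4$ and $w(\A)\le16$, then $\A$ has a free minor of rank $3$ such that the corresponding minor of $\A'$ is not free.
\end{theorem}

In Section~\ref{sec:sheaves} we attach a vector of polynomials to each hyperplane of a free arrangement.
If one entry is a nonzero constant, then Abe's division theorem lowers the rank.
Section~\ref{sec:count} shows by double counting that for small exponents some entry has small degree.
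This settles rank at least $5$ in Section~\ref{sec:five}.
In rank $4$ we show that a linear entry already suffices (Section~\ref{sec:four}).
That step needs results on line arrangements (Section~\ref{sec:three}) and on vector bundles on $\PP^3$ (Section~\ref{sec:bundles}).
Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:limits} describes what remains open.

\section{Logarithmic sheaves and their restrictions}\label{sec:sheaves}

Extending the field changes neither the lattice nor freeness, so all fields are taken algebraically closed.
We use the following facts from \cite[Chapter~4]{OT92}.
Arrangements of rank at most $2$ are free, and so are products and localizations $\A_X$ of free arrangements.
The exponents of a free arrangement are the nonzero roots of its characteristic polynomial $\chi_\A$.
An irreducible free arrangement has $d_1\ge2$.
We also need the division theorem, which holds over every field.

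\begin{theorem}[{\cite[Theorem~1.1]{Abe16}}]\label{thm:division}
If $H\in\A$, the restriction $\A^H$ is free, and $\chi_{\A^H}$ divides $\chi_\A$, then $\A$ is free.
\end{theorem}

\subsection{Derivations and forms}
Let $\A\ne\emptyset$.
The Euler derivation $\theta_E$ generates a direct summand of $D(\A)$.
Let $\E_\A$ be the sheaf on $\PP(V)$ associated with $D(\A)/S\theta_E$.
It is reflexive with $c_1=1-|\A|$, and it is a sum of line bundles if and only if $\A$ is free.

\begin{defn}
Let $\F$ be a sheaf on a projective space.
A \textbf{derivation of degree $e$} of $\F$ is a nonzero map $\OO(-e)\to\F$.
A \textbf{form of order $t$} of $\F$ is a nonzero map $\F\to\OO(-t)$.
Derivations and forms of $\A$ are those of $\E_\A$.
\end{defn}

Multiplication by polynomials raises degrees and lowers orders.
For an arrangement $\B$ of $m$ lines in $\PP^2$ we have $\E_\B^\vee\cong\E_\B(m-1)$.
So its derivations of degree $e$ correspond to its forms of order $m-1-e$.

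For a flat $X$ of codimension $2$ we write $m_X=|\A_X|$.
Sums over $X$ always run over these flats.
In characteristic $0$ the next lemma is due to Musta\c{t}\u{a} and Schenck \cite{MS01}.
We give an argument for all characteristics, in the spirit of \cite{Yuz91}.

\begin{lemma}\label{lem:chern}
Let $\A$ have rank $\ell=\dim V\ge3$, and suppose that all its proper localizations are free.
Then $\E_\A$ is locally free, and its Chern classes depend only on the intersection lattice.
If $\ell=3$, then $c_2(\E_\A)=\sum_X(m_X-1)-|\A|+1$.
\end{lemma}
\begin{proof}
The stalk of $D(\A)$ at $x\in\PP(V)$ depends only on the hyperplanes through $x$, which gives local freeness.
Let $\A_1,\dots,\A_s$ be the localizations of rank $\ell-1$ and put $\A_I=\bigcap_{i\in I}\A_i$.
Consider the \v{C}ech complex
\[
 0\to D(\A)\to\bigoplus_{|I|=1}D(\A_I)\to\bigoplus_{|I|=2}D(\A_I)\to\cdots.
\]
Given $x$, choose $i$ such that $\A_i$ contains all hyperplanes through $x$.
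Adding $i$ to an index set does not change the stalk at $x$, so the complex is exact at $x$.
Each $\A_I$ is free with exponents determined by the lattice.
Hence the lattice determines the Chern character.

The additive invariant $c_1^2-2c_2+c_1$ has the value $d(d-1)$ on $\OO(-d)$.
For $\ell=3$ its value on $\E_\A$ is therefore $\sum_X(m_X-1)(m_X-2)$.
The formula follows from this and $\sum_Xm_X(m_X-1)=|\A|(|\A|-1)$.
\end{proof}

\begin{lemma}\label{lem:minor}
Let $\A$ be free with exponents $(1,d_1,\dots,d_r)$, and let $\B$ be a free minor with exponents $(1,a_1,\dots,a_s)$.
Then $a_{s-j}\le d_{r-j}$ for $0\le j<s$.
In particular $w(\B)\le w(\A)$ if $s\ge2$.
\end{lemma}
\begin{proof}
Let $\B=(\A_X)^Y$.
Restriction of derivations $\E_\A|_Y\to\E_\B$ is surjective at the generic point of $Y$.
It yields a matrix $\bigoplus\OO_Y(-d_i)\to\bigoplus\OO_Y(-a_i)$ of rank $s$.
If $a_{s-j}>d_{r-j}$, then its last $j+1$ rows vanish outside the last $j$ columns, which is impossible.
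\end{proof}

\subsection{Restriction to a hyperplane}
Let $\dim V\ge3$ and $|\A|\ge2$.
For $H\in\A$ put
\[
 \delta_H=\delta_H(\A)\coloneqq|\A|-|\A^H|=1+\sum_{X\subset H}(m_X-2).
\]
We use the same letter for $H$ and its projectivization.
The following construction is a sheaf version of the standard addition--deletion setup \cite[Section~4.3]{OT92}.

Let $U\subseteq H$ be the complement of the flats of codimension at least $3$ in $V$.
On $U$ the sheaves $\E_\A|_H$ and $\E_{\A^H}$ are locally free, and the restriction map between them is surjective.
Indeed, if $H=\{x_1=0\}$ and $X=\{x_1=x_2=0\}$, then the local generators $x_2\partial_2,\partial_3,\partial_4,\dots$ lift to $x_1\partial_1+x_2\partial_2,\partial_3,\partial_4,\dots$.
Since $H\setminus U$ has codimension at least $2$ in $H$, comparing first Chern classes gives an exact sequence on $U$:
\begin{equation}\label{eq:restriction}
 0\to\OO_H(-\delta_H)\xrightarrow{\ s_H\ }\E_\A|_H\to\E_{\A^H}\to0.
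\end{equation}
At the generic point of $H$ the image of $s_H$ is spanned by $x_1\partial_1$.
If $\E_\A$ is locally free, then $s_H$ extends to $H$, has no zeros in codimension $1$, and $\E_{\A^H}=(\coker s_H)^{\vee\vee}$.
In this case the forms of $\A^H$ are exactly the forms of $\E_\A|_H$ that annihilate $s_H$.

Now let $\A$ be free of rank $r+1=\dim V$ with basis $\theta_E,\theta_1,\dots,\theta_r$.
Write
\[
 s_H=\sum_{i=1}^rf_{H,i}\,\theta_i,\qquad \deg f_{H,i}=\delta_H-d_i.
\]
The polynomials $f_{H,1},\dots,f_{H,r}$ have no common factor.

\begin{defn}
We call $H$ \textbf{split} if some $f_{H,i}$ is a nonzero constant.
\end{defn}

If $H$ is split, then $\coker s_H\cong\bigoplus_{j\ne i}\OO_H(-d_j)$.
So $\A^H$ is free and $\chi_{\A^H}$ divides $\chi_\A$.
If $H$ is not split, then at least two of the $f_{H,i}$ are nonzero, and $\delta_H\ge d_2+1$.

\subsection{Poles of forms}
A form $\omega$ of $\A$ can be viewed as a rational $1$-form on $V$ with $\omega(\theta_E)=0$ that takes polynomial values on $D(\A)$.
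By the description of $s_H$ at the generic point, its set of poles is
\[
 P(\omega)\coloneqq\{H\in\A\mid\omega(s_H)\ne0\}.
\]
Regularity can be checked in codimension $1$.
Hence $\omega$ is also a form of every subarrangement that contains $P(\omega)$.

\begin{lemma}\label{lem:poles}
Let $\omega_1,\dots,\omega_k$ be $S$-linearly independent forms of $\A$ of positive orders $t_1,\dots,t_k$, where $k\ge1$, and let $\Q=\bigcup_iP(\omega_i)$.
\begin{enumerate}[\rm(a)]
\item We have $\rk\Q\ge k+1$ and $|\Q|\ge\sum_it_i+\rk\Q-k$. If equality holds in the latter, then $\Q$ is free, and its exponents are $t_1,\dots,t_k$ together with ones.
\item If $k=1$, then $\delta_H(\Q)\ge t_1$ for all $H\in\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The constant derivations along $\bigcap_{H\in\Q}H$ lie in $D(\Q)$, so the $\omega_i$ annihilate them for degree reasons.
Hence the $\omega_i$ lie in the span of the $d\alpha_H/\alpha_H$, $H\in\Q$, over the fraction field of $S$.
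This span has dimension $\rho=\rk\Q$.
The $\omega_i$ also annihilate $\theta_E$, so $\rho>k$.
Complete them to a basis of all rational $1$-forms by $\rho-k$ forms $d\alpha_H/\alpha_H$ and by constant forms.
This gives an injection
\[
 D(\Q)\hookrightarrow\bigoplus_iS(-t_i)\oplus S(-1)^{\rho-k}\oplus S^{\dim V-\rho}
\]
of reflexive modules of equal rank.
Comparing first Chern classes gives the inequality.
In case of equality the map is an isomorphism in codimension $1$, hence an isomorphism.

For (b) apply \eqref{eq:restriction} to $\Q$.
Then $\omega_1(s_H)$ is a nonzero section of $\OO_H(\delta_H(\Q)-t_1)$ on $U$, and it extends to $H$.
\end{proof}

\section{Counting flats of codimension $2$}\label{sec:count}

Put
\[
 \sigma(\A)\coloneqq\sum_X(m_X-1)(m_X-2),\qquad\beta(\A)\coloneqq\sum_X(m_X-2)(m_X-3).
\]
Both numbers are nonnegative and do not increase on passing to a subarrangement.
The identity $3(m-1)(m-2)=2m(m-2)+(m-2)(m-3)$ gives
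\begin{equation}\label{eq:count}
 3\sigma(\A)=2\sum_{H\in\A}(\delta_H-1)+\beta(\A).
\end{equation}
Moreover $\beta(\A)=\sum_H\sum_{X\subset H}\varphi(m_X)$, where $\varphi(m)=(m-2)(m-3)/m$ is convex.
If $\A$ is free, then $\sum_X(m_X-1)$ is the second elementary symmetric function of the exponents, and therefore
\begin{equation}\label{eq:sigma}
 \sigma(\A)=\sum_{i=1}^rd_i(d_i-1).
\end{equation}

A form of high order with few poles forces flats of high multiplicity, in the following sense.

\begin{lemma}\label{lem:beta}
Suppose that $\A$ has a form of order $c\ge1$ with $p$ poles.
Then $2gp+\beta(\A)\ge g(4c-1-g)$ for every integer $g\ge0$.
\end{lemma}
\begin{proof}
Put $z=2c-1-p$.
The claim is clear if $z\le0$, so let $z>0$.
Let $\Q$ be the set of poles and $k=p-c$, so that $p=2k+z+1$.
By Lemma~\ref{lem:poles} we have $k\ge1$ and $|\Q^H|\le k$ for all $H\in\Q$.
The mean multiplicity in $\Q$ of the flats $X\in\Q^H$ is thus
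\[
 \mu=1+\frac{p-1}{|\Q^H|}\ge3+\frac zk.
\]
The function $\varphi(\mu)/(\mu-1)$ is increasing for $\mu\ge3$.
By Jensen's inequality, $H$ contributes to $\beta(\Q)$ at least
\[
 (p-1)\frac{\varphi(\mu)}{\mu-1}\ge k\,\varphi\Bigl(3+\frac zk\Bigr)=\frac{z(k+z)}{3k+z}.
\]
Since $p(k+z)-(z+1)(3k+z)=2k(k-1)\ge0$, we get $\beta(\A)\ge\beta(\Q)\ge z(z+1)$.
Finally,
\[
 2gp+z(z+1)=g(4c-1-g)+(z-g)(z-g+1)\ge g(4c-1-g).\qedhere
\]
\end{proof}

Let $\A$ be free of rank $r+1=\dim V\ge4$, and put $b=d_{r-1}$ and $c=d_r$.
For $1\le t\le c$ define
\[
 P_t\coloneqq\{H\in\A\mid f_{H,i}\ne0\text{ for some $i$ with }d_i\ge t\},\qquad
 \varepsilon_t\coloneqq|P_t|-1-\sum_{d_i\ge t}d_i.
\]
The set $P_t$ consists of the poles of the forms dual to those $\theta_i$ with $d_i\ge t$.
So $\varepsilon_t\ge0$ by Lemma~\ref{lem:poles}.

\begin{prop}\label{prop:inequality}
Suppose that every nonzero $f_{H,i}$ has degree at least $\kappa\ge1$.
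Then $\varepsilon_t=d_1$ for $d_1<t\le d_2$, and
\begin{equation}\label{eq:main}
 \sum_{i=1}^{r-2}d_i(d_i-3)+2b(b-3)\ \ge\ 2c+2\sum_{t=1}^b\varepsilon_t+2(\kappa-1)|\A|.
\end{equation}
\end{prop}
\begin{proof}
No hyperplane is split, so $P_t=\A$ for $t\le d_2$.
This gives the first claim.
If $H\in P_t$, then $\delta_H\ge t+\kappa$.
Hence
\[
 \sum_H(\delta_H-1)\ge(\kappa-1)|\A|+\sum_{t=1}^c|P_t|.
\]
For $b<t\le c$ the set $P_t$ is the set of poles of the form dual to $\theta_r$.
So \eqref{eq:count}, \eqref{eq:sigma} and Lemma~\ref{lem:beta} with $g=c-b$ yield
\[
 3\sum_{i=1}^rd_i(d_i-1)\ge2(\kappa-1)|\A|+2\sum_{t=1}^b|P_t|+(c-b)(3c+b-1).
\]
Substituting $\sum_{t\le b}|P_t|=b+\sum_{i<r}d_i^2+bc+\sum_{t\le b}\varepsilon_t$ gives \eqref{eq:main}.
\end{proof}

\section{Arrangements of rank at least $5$}\label{sec:five}

\begin{prop}\label{prop:five}
Every irreducible free arrangement $\A$ of rank $\dim V\ge5$ with $w(\A)\le11$ has a split hyperplane.
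\end{prop}
\begin{proof}
Suppose not.
Then \eqref{eq:main} holds with $\kappa=1$.
Its left side must be positive, so $b\ge4$.
Since $r\ge4$ and $d_1\ge2$, the bound on $w(\A)$ gives $b\le5$.
Let $\lambda=(d_1,\dots,d_{r-2})$.

If $b=4$, then $\sum_{i\le r-2}(d_i-1)\le5$ and $\sum_{i\le r-2}d_i(d_i-3)\ge2\sum_{t\le4}\varepsilon_t\ge0$.
Thus $\lambda$ is one of $(2,4)$, $(3,4)$, $(3,3)$, $(2,2,4)$.
The first two contradict $\sum_{t\le4}\varepsilon_t\ge d_1(d_2-d_1)$.
For the last two we get $\varepsilon_4=0$.

If $b=5$, then $\lambda$ is $(2,2)$, $(2,3)$ or $(2,2,2)$.
In these cases \eqref{eq:main} gives $3\varepsilon_4\le3$, $2+2\varepsilon_4\le4$ and $3\varepsilon_4\le2$, respectively.

So $\varepsilon_4\le1$ in all cases.
Let $\Q=P_4$ and $T=\A\setminus\Q$, and let $k$ be the number of exponents that are at least $4$.
We claim that equality holds in Lemma~\ref{lem:poles}(a), that is, $\varepsilon_4=\rk\Q-k-1$.
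If $\rk\Q\ge k+2$, this follows from $\varepsilon_4\le1$.
If $\rk\Q=k+1$, then $\Q$ lies in a localization of rank $k+1$, and Lemma~\ref{lem:minor} gives $\varepsilon_4=0$.
Hence $\Q$ is free and $\sigma(\Q)=\sum_{d_i\ge4}d_i(d_i-1)$.

Subtracting \eqref{eq:count} for $\Q$ from \eqref{eq:count} for $\A$ gives
\begin{equation}\label{eq:low}
 3\sum_{d_i<4}d_i(d_i-1)=2\sum_{H\in T}(\delta_H-1)+2\sum_{H\in\Q}\bigl(\delta_H-\delta_H(\Q)\bigr)+\beta(\A)-\beta(\Q).
\end{equation}
The right side is at least $2d_2|T|$, where $|T|=\sum_{d_i<4}d_i-\varepsilon_4$.
The possibilities are as follows.
\[
\begin{array}{c|c|c|c}
\text{the $d_i$ below $4$}&\text{left side of \eqref{eq:low}}&|T|&2d_2|T|\\\hline
(2,2)&12&\ge3&\ge12\\
(2,3)&24&\ge4&\ge24\\
(3,3)&36&6&36\\
(2,2,2)&18&6&24
\end{array}
\]
The last row is impossible.
In the other rows all estimates are equalities, so $|T|\le2d_2$.
Equality also means that each $H\in T$ has $\delta_H-1=d_2$, and that each flat $X\subset H$ with $m_X\ge3$ lies on exactly three hyperplanes, all of them in $T$.
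This forces $|T|\ge2d_2+1$, a contradiction.
\end{proof}

\section{Derivations of low degree in rank $3$}\label{sec:three}

In this section arrangements consist of lines in $\PP^2$.
The points of a line are its intersection points with the other lines.

\begin{lemma}\label{lem:nu}
Let $\B$ consist of $m\ge2e+3$ lines, where $e\ge0$, and suppose that it has no derivation of degree $e$.
Put $M=m-1$, $k=e+1$ and $\nu=c_2(\E_\B)-k(M-k)$.
\begin{enumerate}[\rm(a)]
\item We have $\nu\ge0$. If $\nu=0$, then $\B$ is free.
\item If every line has at most $k$ points, then $\nu(M+k)\le k^3-M^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\B$ has rank $3$, since it has no derivation of degree $0$.
Let $\rho\ge k$ be the least degree of a derivation.
If $\rho>M/2$, then $\E_\B$ is stable, so $4+M^2-4c_2=\chi(\E_\B\otimes\E_\B^\vee)\le1$ and $\nu>0$.
Otherwise a derivation of degree $\rho$ has a finite zero scheme of length $c_2-\rho(M-\rho)\le\nu$.
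If this length is $0$, then $\E_\B$ is an extension of line bundles and splits.

On a line with $j\le k$ points the multiplicities add up to $M+j$.
By convexity, the sum of $1-1/m_X$ over these points is at most $jM/(M+j)\le kM/(M+k)$.
Summing over all lines and using Lemma~\ref{lem:chern}, we obtain
\[
 k(M-k)+\nu+M=\sum_X(m_X-1)\le\frac{(M+1)kM}{M+k},
\]
which is (b).
\end{proof}

An \textbf{$(m,e)$-pair} consists of arrangements $\B,\B'$ of $m\ge2e+3$ lines with isomorphic lattices, over any two fields, such that $\B'$ has a derivation $\theta$ of degree $e$ and $\B$ has none.

We use a standard deletion argument (cf.~\cite[Section~2.1]{AS26}).
Suppose that $\theta$ restricts to a multiple of $\theta_E$ on a line $L\in\B'$.
This is automatic if $L$ has at least $e+2$ points.
Then $\theta$ is divisible by $\alpha_L$ modulo $\theta_E$, and the quotient is a derivation of $\B'\setminus\{L\}$.
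Conversely, multiplication by $\alpha_L$ turns derivations of $\B\setminus\{L\}$ into derivations of $\B$.
So deleting $L$ gives an $(m-1,e-1)$-pair.

\begin{prop}\label{prop:pairs}
If $\B,\B'$ is an $(m,e)$-pair with $e\le4$, then $(m,e)$ is $(9,3)$, $(11,4)$ or $(12,4)$.
Moreover, $\B$ is free and $\B'$ is not.
\end{prop}
\begin{proof}
There are no pairs with $e<0$, and we use induction on $e$.
An $(m-1,e-1)$-pair would have to be a $(9,3)$-pair, contrary to $m\ge2e+3$.
So every line has at most $e+1$ points.
Since $M\ge2k$, Lemma~\ref{lem:nu} leaves only
\[
 (m,e,\nu)\in\{(9,3,0),\ (11,4,0),\ (12,4,0),\ (11,4,1)\}.
\]
If $\nu=0$, then $\B$ is free.
In that case $\B'$ is not free, since it would have the same exponents.

It remains to exclude $(11,4,1)$.
Here $\sum_X(m_X-1)=36$ and $\sigma=38$, and $\delta_L\ge6$ for all lines.
By \eqref{eq:count} we have $\beta\le4$, so all multiplicities are at most $4$.
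If they were at most $3$, every line would have five triple points, but $3\nmid55$.
So there is a quadruple point $P_1$.
The points on its four lines contribute $3+4\cdot7=31$ to $\sum_X(m_X-1)$.
The remaining points contribute $5$, and each of the other seven lines contains at most one of them.
Hence they are a quadruple point $P_2$ and a triple point $P_3$.

In either arrangement take $P_1P_2$ as the line at infinity, so that the lines through $P_1$ and $P_2$ form a $4\times4$ grid.
A line through $P_3$ has only four other points, and these must be grid points.
In suitable coordinates the grid is $A\times A$, and the lines through $P_3$ are the graphs of the identity and of two further affine maps preserving $A$.
The group $G$ generated by these maps acts freely on $A$, so it has order $4$.
As a permutation group it is determined by the lattice.

If $P_3$ is a finite point, then $G$ is a cyclic group of homotheties, and we may take $A=\{x\mid x^4=1\}$.
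Then $\eta=x^5\partial_x+y^5\partial_y+z^5\partial_z$ is a derivation with finitely many zeros.
A derivation $\theta$ of degree $4$ would satisfy $\theta\wedge\eta\in H^0(\OO(-1))=0$ and would be a polynomial multiple of $\eta$.
So there is none.

If $P_3$ is at infinity, then $G$ is a noncyclic group of translations.
With $f(x)=\prod_{a\in A}(x-az)$, the derivation $f(x)\partial_x+f(y)\partial_y$ has degree $4$.
Thus the lattice decides whether a derivation of degree $4$ exists, a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:terao}(a) in rank $3$.
The proof uses the Frobenius derivation, as in \cite{Zie90}.
It also uses the inflection curve of a vector field \cite{Per01}, which is applied to Terao's conjecture over $\CC$ in \cite{AS26}.

\begin{prop}\label{prop:three}
Terao's freeness conjecture holds in every characteristic for free arrangements of rank $3$ with $d_1\le6$.
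\end{prop}
\begin{proof}
Let $\B$ be free and $\B'$ nonfree, with the same lattice and characteristic and with $m$ lines.
By \cite[Theorem~1.2]{BK23} we have $m\ge15$.
By Lemma~\ref{lem:nu}(a), $\B'$ has a derivation $\theta$ of degree $d_1-1$, so $\B,\B'$ is an $(m,d_1-1)$-pair.
Proposition~\ref{prop:pairs} gives $d_1=6$.
It also excludes an $(m-1,4)$-pair.
So $\theta$ restricts to a multiple of $\theta_E$ on no line, and every line has at most six points.
Lemma~\ref{lem:nu}(b) gives $(m-1)^2\le216$.
Hence $m=15$, the exponents are $(1,6,8)$, $\sigma=86$, and $\sum_X(m_X-1)=62$.

\smallskip
\emph{Step 1: $\B'$ is defined over $\FF_5$.}
Call a line \emph{full} if it has six points, all of multiplicity at least $3$.
By \eqref{eq:count}, the numbers $2(\delta_L-1)+\sum_{X\subset L}\varphi(m_X)$ add up to $258=15\cdot17+3$.
A line with at most five points contributes at least $18$.
A line with six points has $\sum_{X\subset L}(m_X-3)=2$.
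As $\varphi(m_X)\ge\max(m_X-3,0)/2$, it contributes at least $17$, and at least $17+\frac12$ if it has a double point.
So at least nine lines are full.

Let $L=\{z=0\}$ be a full line of $\B'$.
Modulo $\theta_E$ we can write $\theta=u\partial_x+v\partial_y$.
The derivation $\theta'=\theta(u)\partial_x+\theta(v)\partial_y$ of degree $9$ lies in $D(\B')$, because $\theta'(\alpha)=\theta(\theta(\alpha))$ for linear $\alpha$.
Now $\theta\wedge\theta'$ is a section of $(\det\E_{\B'})(14)=\OO$.
Since $\B'$ is not free, the section $\theta$ has a zero.
Therefore $\theta\wedge\theta'=0$, that is, $u\theta(v)=v\theta(u)$.

Restrict $u$ and $v$ to $L$.
The sextic $h=xv-yu$ is nonzero and vanishes at the six points of $L$, so its zeros are simple.
Take one of these points to be $\{y=0\}$.
Two further lines pass through it, so $y^2$ divides $v$, and hence $y$ does not divide $u$.
It follows that $u$ and $v$ are coprime.
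Thus $v/u$ is a rational function of degree $5$ in $s=y/x$, and its fixed points are the six points of $L$.
Since $\theta(v/u)=0$ and $\theta(s)=h/x^2\ne0$, its derivative vanishes.
So the characteristic is $5$, and $v/u$ is a M\"obius transform of $s^5$.
If we normalize three of the six points to $0,1,\infty$, then $v/u=s^5$ and the six points form $\PP^1(\FF_5)$.

Take two full lines, meeting at $O$.
Choose coordinates in which $O$ and two further points of each line are $\FF_5$-rational.
Then all points of both lines are rational, and so are all lines of $\B'$ that miss $O$.
There are at least nine of the latter, since $m_O\le6$.
A line through $O$ has at most five other points.
So it contains the intersection of two lines missing $O$, and it is rational as well.

\smallskip
\emph{Step 2: $\B$ is defined over $\FF_5$.}
The lines of $\B'$ cover $15\cdot6-62=28$ of the $31$ points of $\PP^2(\FF_5)$.

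Suppose that the other three points are collinear.
Then in suitable affine coordinates $\B'$ consists of the lines $x=i$, $y=i$ and $y=x+i$ with $i\in\FF_5$.
Hence $\B$ consists of a grid $A\times A$ and the graphs of the powers of an affine map that permutes $A$ cyclically.
An affine map of order $5$ in characteristic $5$ is a translation, so we may take $A=\FF_5$.

Otherwise take the three points as coordinate vertices.
Then $\B'$ consists of all but one of the $16$ lines $[ij]=\{ix+jy+z=0\}$ with $i,j\in\FF_5^\times$.
After rescaling, the missing line is $[32]$.
Three lines are concurrent exactly when their labels $(i,j)$ are collinear in $\FF_5^2$.
We give the lines of $\B$ the same labels and normalize their coefficient vectors by
\[
 [21]=(1,0,0),\quad[12]=(0,1,0),\quad[11]=(0,0,1),\quad[33]=(1,1,1).
\]
The concurrences give successively, for some scalars $s$ and $t$,
\begin{gather*}
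 [41]=(1,0,1),\quad[14]=(0,1,1),\quad[44]=(1,1,0),\\
 [31]=(s,0,1),\quad[13]=(0,t,1),\quad[24]=(s,s+1,1),\quad[42]=(t+1,t,1).
\end{gather*}
The triples $[13],[24],[41]$ and $[31],[42],[14]$ yield $s+1=t(1-s)$ and $t+1=s(1-t)$.
Hence $s=t$ and $s^2=-1$, so $s\in\FF_5$.
Each of the remaining lines $[43],[34],[22],[23]$ passes through two intersection points of the eleven lines above, and is rational too.

In both cases $x^5\partial_x+y^5\partial_y+z^5\partial_z$ is a derivation of $\B$, contradicting $d_1=6$.
\end{proof}

\section{Sheaves on $\PP^3$ with split Chern polynomial}\label{sec:bundles}

We use Bogomolov's inequality in the following form, valid in every characteristic.
A slope semistable torsion free sheaf $\G$ on $\PP^3$ of rank $s$ and slope $\mu$ satisfies $2\ch_2(\G)\le s\mu^2$.
If equality holds and $\mu$ is an integer, then $\G$ is a subsheaf of finite colength of $\OO(\mu)^s$.
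In positive characteristic, semistable sheaves on $\PP^3$ are strongly semistable \cite{MR83}.
The inequality is then \cite[Theorem~3.2]{Lan04}, and the case of equality follows from \cite[Theorem~4.1 and Section~8]{Lan11}.

\begin{lemma}\label{lem:split}
Let $\F$ be a reflexive sheaf on $\PP^3$ of rank $s\in\{2,3\}$.
Let $d_1\le\dots\le d_s$ be integers with $c_1(\F)=-\sum d_i$ and $c_2(\F)\le\sum_{i<j}d_id_j$.
If $\F$ has no derivation of degree less than $d_1$ and no form of order greater than $d_s$, then $\F\cong\bigoplus\OO(-d_i)$.
\end{lemma}
\begin{proof}
Let $-\mu_1\ge\dots\ge-\mu_s$ be the Harder--Narasimhan slopes, repeated according to rank.
By hypothesis a subsheaf of rank $j$ has degree at most $-(d_1+\dots+d_j)$.
So $\mu_1+\dots+\mu_j\ge d_1+\dots+d_j$ at the ranks $j$ occurring in the filtration, and by convexity for all $j$.
The total sums agree, so $\sum\mu_i^2\le\sum d_i^2$, with equality only if $\mu_i=d_i$ for all $i$.
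Bogomolov's inequality for the factors gives $\sum d_i^2\le2\ch_2(\F)\le\sum\mu_i^2$.
Thus equality holds throughout.

On a general plane $\F$ is therefore an iterated extension of the $\OO(-d_i)$, hence their direct sum.
We conclude as in Horrocks' criterion.
Since $\F$ is reflexive, $H^1(\F(j))=0$ for $j\ll0$, and by induction for all $j$.
So the splitting lifts to an injection $\bigoplus\OO(-d_i)\to\F$.
It is an isomorphism, because both sheaves are reflexive with the same $c_1$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $\F$ be a vector bundle of rank $3$ on $\PP^3$ with the Chern classes of $\OO(-a)\oplus\OO(-b)\oplus\OO(-c)$, where $a\le b\le c$.
\begin{enumerate}[\rm(a)]
\item A derivation of degree less than $a$ has a zero on every plane. So does a form of order greater than $c$.
\item If $a=b$ and the least degree of a derivation is $a-1$, then $\F$ has a form of order greater than $\max(a+1,c)$.
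\end{enumerate}
\end{lemma}
\begin{proof}
If the zero scheme of a derivation of degree $e<a$ missed a plane, it would be finite of length $c_3(\F(e))=(e-a)(e-b)(e-c)<0$.
This proves the first part of (a), and the second part is dual.

For (b), twist so that $a=b=0$.
The zero scheme $Z$ of a derivation of degree $-1$ has dimension $1$, by minimality and (a).
Consider
\[
 0\to\K\to\F^\vee\to\mathcal I_Z(-1)\to0.
\]
The sheaf $\K$ is reflexive of rank $2$, with $c_1=c+1$ and $c_2=c+1-\deg Z\le c$.
Suppose that $\F$ has no form of order greater than $\max(1,c)$.
Since $\K^\vee\cong\K(-c-1)$, Lemma~\ref{lem:split} applies and gives $\K\cong\OO(1)\oplus\OO(c)$.
Then $Z$ is Cohen--Macaulay of degree $1$, so it is a line.
But the sequence gives
\[
 \chi(\OO_Z)=\chi(\OO)-2\chi(\OO(1))+\chi(\OO(2))=3,
\]
whereas a line has $\chi(\OO_Z)=1$.
\end{proof}

\section{Arrangements of rank $4$}\label{sec:four}

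\begin{prop}\label{prop:four}
Let $\A$ be irreducible and free of rank $4$ with $w(\A)\le16$, and let $\A'$ have an isomorphic lattice.
Suppose that all proper localizations of $\A'$ are free, and that $(\A')^H$ is free whenever $\A^H$ is free.
Then $\A'$ is free.
\end{prop}
\begin{proof}
We regard both arrangements as arrangements of planes in $\PP^3$.
Let $(1,a,b,c)$ be the exponents of $\A$.
Then $a\ge2$ and $a+2b\le19$.
In particular $a\le6$, and $a=6$ implies $b=6$.
By Lemma~\ref{lem:chern}, $\E'=\E_{\A'}$ is a vector bundle with the Chern classes of $\E_\A$.

Suppose that $\A'$ is not free.
By Theorem~\ref{thm:division} no hyperplane of $\A$ is split, so $\delta_H\ge b+1$ for all $H$.
By Lemma~\ref{lem:split}, $\E'$ has a form of order greater than $c$ or a derivation of degree less than $a$.

Proposition~\ref{prop:pairs} and our hypothesis give the following transfer property.
\begin{itemize}
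\item[(T)] If $(\A')^H$ has a derivation of degree $e\le4$ and $|\A^H|\ge2e+3$, then $\A^H$ has a derivation of degree $e$.
\end{itemize}
By \eqref{eq:restriction}, a form of $\A^H$ of order $t$ is a nonzero solution of
\begin{equation}\label{eq:syzygy}
 g_1f_{H,1}+g_2f_{H,2}+g_3f_{H,3}=0,\qquad\deg g_i=d_i-t.
\end{equation}
So $t\le c$.
If some $g_i$ is a nonzero constant, then the form is surjective, and $\A^H$ is free with $t$ among its exponents.

\smallskip
\emph{Step 1: If $\E'$ has a form of order $t>c$, then $\delta_H\ge t+1$ for all $H$.}
We may assume that this form $\omega$ has maximal order, so that $\omega|_H\ne0$.
Let $s'_H$ be the section \eqref{eq:restriction} for $\A'$, and let $m=|\A^H|\le a+c$.
If $\omega(s'_H)=0$, then $(\A')^H$ has a form of order $c+1$.
Equivalently, it has a derivation of degree $e=m-2-c\le a-2\le4$.
Since $m=e+c+2\ge2e+4$, (T) gives a form of $\A^H$ of order $c+1$, which is impossible.
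So $\omega(s'_H)$ is a nonzero polynomial of degree $\delta_H-t$.
It has a zero by Lemma~\ref{lem:zeros}(a), so its degree is positive.

\smallskip
\emph{Step 2: Suppose that the least degree $e$ of a derivation of $\E'$ satisfies $e<a$ and $e\le4$.
If $m=|\A^H|\ge2e+3$, then \eqref{eq:syzygy} has a nonzero solution for $t=m-1-e$, and no entry of it is a nonzero constant.}
Let $\theta$ be a derivation of degree $e$.
Then $\theta|_H\ne0$ by minimality, and $\theta|_H$ is not a multiple of $s'_H$ because $e<\delta_H$.
So $\theta$ induces a derivation $\bar\theta$ of $(\A')^H$ of degree $e$, and (T) provides the solution.
If an entry were a nonzero constant, then $\A^H$ would be free with exponents $(1,e,t)$, and so would $(\A')^H$.
As $e<t$, the derivation $\bar\theta$ would have no zeros.
This contradicts Lemma~\ref{lem:zeros}(a).

\smallskip
\emph{Step 3: Every nonzero $f_{H,i}$ has degree at least $2$.}
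If $\E'$ has a form of order greater than $c$, this follows from Step 1.
Otherwise the least degree $e$ of a derivation is less than $a$, and Lemma~\ref{lem:zeros}(b) excludes $a=b=e+1$.
Hence $e\le4$ and $a+b\ge2e+3$.

Suppose that $f_{H,i}$ is nonzero and linear.
Then $d_i=\delta_H-1\ge b$, so after renumbering equal exponents we have $i\in\{2,3\}$.
Let $\{i,j\}=\{2,3\}$.
Then $m=a+d_j\ge2e+3$ and $t=m-1-e\ge d_j$.
In the solution from Step 2 the entries $g_1$ and $g_j$ have degree at most $0$, so both vanish.
Then $g_if_{H,i}=0$ and the solution is zero, a contradiction.

\smallskip
\emph{Step 4: The remaining exponents.}
By Step 3 we have $\delta_H\ge b+2$ for all $H$, and Proposition~\ref{prop:inequality} applies with $\kappa=2$.
It gives
\[
 \psi(a,b)\coloneqq3a^2-5a-2ab+2b^2-12b-2\ \ge\ 4(c-b).
\]
The function $\psi$ is convex in $a$, and $2\le a\le\min(b,19-2b)$.
We have
\begin{gather*}
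 \psi(2,b)=2b(b-8),\qquad\psi(b,b)=3b^2-17b-2,\\
 \psi(5,6)=-12,\qquad\psi(5,7)=-8,\qquad\psi(3,8)=-6.
\end{gather*}
So $(a,b,c)$ is $(6,6,6)$, $(6,6,7)$ or $(2,8,8)$.

In the first two cases $3\sigma(\A)$ is $270$ or $306$, which is less than $16|\A|$.
By \eqref{eq:count} some $H$ has $\delta_H=8$.
By Step 1, $\E'$ has no form of order $8$ or more.
Let $e$ be the least degree of a derivation of $\E'$.
Lemma~\ref{lem:zeros}(b) excludes $e=5$.
If $e\le4$, then $m=c+5\ge2e+3$ and $t=c+4-e\ge c$.
So all $g_i$ in \eqref{eq:syzygy} have degree at most $0$, contradicting Step 2.
Hence $e\ge6$, and $\E'$ must have a form of order greater than $c$.
Thus $c=6$, and the largest order of a form is $7$.
Lemma~\ref{lem:zeros}(b), applied to the dual of $\E'$, now gives a derivation of $\E'$ of degree at most $4$.
This is a contradiction.

In the last case $|\A|=19$ and $3\sigma(\A)=2\cdot19\cdot9$.
By \eqref{eq:count} we have $\beta(\A)=0$ and $\delta_H=10$ for all $H$, so all $m_X$ equal $3$.
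In other words, the points and lines of the matroid of $\A$ form a Steiner triple system.
A plane of this matroid with $v$ points is a free arrangement.
So \eqref{eq:sigma} gives $v(v-1)/3\ge(v-1)(v-3)/2$, and therefore $v\in\{7,9\}$.
If all planes have $7$ points, then any two coplanar lines meet.
The matroid is then the projective space $\PP^3(\FF_2)$, which has only $15$ points.
So some plane has $9$ points.
A point outside it lies on just nine lines, and all of them meet the plane.
The plane is therefore modular, and $19-9=10$ is a root of $\chi_\A$ by \cite{Sta71}.
But $10$ is not an exponent.
\end{proof}

\section{Proofs of Theorems~\ref{thm:terao} and~\ref{thm:reduction}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Among the minors that are free for $\A$ and not free for $\A'$, choose one of least rank.
By Lemma~\ref{lem:minor} this does not increase $w$, so we may assume that it is $\A$ itself.
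We may also assume that $\rk\A=\dim V$.
The rank is at least $3$.
Suppose that it is larger.

By minimality all proper localizations of $\A'$ are free, and $(\A')^H$ is free whenever $\A^H$ is.
If the lattice were reducible, then $\A'$ would be a product of two proper localizations, hence free.
So $\A$ is irreducible.
In rank $4$, Proposition~\ref{prop:four} shows that $\A'$ is free.
In rank at least $5$, Proposition~\ref{prop:five} provides a split hyperplane, and $\A'$ is free by Theorem~\ref{thm:division}.
Both cases are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terao}]
Suppose that the conjecture fails for $\A$.
By Theorem~\ref{thm:reduction} it fails for a free minor of rank $3$, with exponents $(1,a_1,a_2)$ say.
Lemma~\ref{lem:minor} gives $2(a_1-1)\le w(\A)$.

In case (a) we get $a_1\le6$, contradicting Proposition~\ref{prop:three}.
In case (b) we get $a_1\le9$.
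Both minors are defined over finitely generated fields of characteristic $0$, which embed into $\CC$.
By \cite[Corollary~1.3(b)]{AS26}, a complex line arrangement is free if it has the lattice of a free complex line arrangement with $a_1\le9$.
This is again a contradiction.
\end{proof}

\section{Examples beyond the bounds}\label{sec:limits}

The bound in Proposition~\ref{prop:five} is optimal.

\begin{exmp}
The reflection arrangement of $G(3,3,3)$ has nine lines with four points each, and exponents $(1,4,4)$.
Choose coordinates $x,y,z$ such that it contains $\{z=0\}$, and take a second copy in the coordinates $x',y',z$.
The union of the two copies has $17$ hyperplanes in $\CC^5$.
It is free with exponents $(1,4,4,4,4)$, so $w=12$.
Every $\delta_H$ is $5$ or $9$, and hence no hyperplane is split.
\end{exmp}

We have not determined the optimal bound in Theorem~\ref{thm:terao}(a).
Tsujie's counterexample has exponents $(1,13,13)$ and $w=24$, so the largest admissible constant lies between $11$ and $23$.
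In rank $3$ and positive characteristic, the smallest case not covered here is that of $15$ lines with exponents $(1,7,7)$.
In characteristic $0$ the general conjecture remains open, and we do not know whether Theorem~\ref{thm:terao}(b) extends to all ranks.

\end{document}
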